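\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\OM}{\mathcal O_M}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\op}{\operatorname{op}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Heisenberg-smooth operators from a single pair of windows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cordes' theorem identifies the Heisenberg-smooth operators with the pseudodifferential operators whose symbols have bounded derivatives of all orders. We give a short, self-contained proof of both inclusions. One integration by parts produces two windows whose short-time Fourier transform is bounded below by the reciprocal of a polynomial, and the theorem follows on dividing by this function. The same argument covers other quantizations, abelian Lie groups, Schatten classes and analytic operators. It also shows that every Heisenberg-smooth operator is a localization operator for these two windows.
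\end{abstract}

\tableofcontents

\section{Introduction}

A pseudodifferential operator is usually specified by its symbol. A theorem of Cordes recognizes a basic class of these operators without reference to symbols, by their behavior under translations of phase space. We first set up the notation for its statement.

Let $\cH=L^2(\RR^d)$ and $\Xi=\RR^{2d}$, and write $z=(x,\xi)$ and $w=(y,\eta)$ for points of $\Xi$. The Weyl operators
\[
W_z\varphi(t)=e^{it\cdot\xi-ix\cdot\xi/2}\varphi(t-x)
\]
translate a bounded operator $A\in\cL(\cH)$ to $\alpha_z(A)=W_zAW_z^*$. On functions we put $\alpha_z(f)=f(\,\cdot-z)$. The operator $A$ is \emph{Heisenberg-smooth}, written $A\in C^\infty(\cH)$, if $z\mapsto\alpha_z(A)$ has partial derivatives of all orders in operator norm. The norms of these derivatives define the topology of $C^\infty(\cH)$. The same condition on a function, with the supremum norm, defines the space $C_b^\infty(\Xi)$ of smooth functions that are bounded together with all their derivatives.

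\begin{theorem*}[Cordes \cite{Cordes79,Cordes95}]
The Weyl quantization maps $C_b^\infty(\Xi)$ onto $C^\infty(\cH)$.
\end{theorem*}

Cordes used the Kohn--Nirenberg quantization, which we treat as well. One inclusion contains the Calder\'on--Vaillancourt theorem \cite{CV}, and the other is a form of Beals' commutator criterion \cite{Beals}.

Several proofs are known. The method of Cordes and Kato \cite{Cordes75,Kato,Arsu} depends on showing that the fundamental solution of a suitable differential operator has a trace class quantization. Fulsche and van Luijk \cite{FvL} deduce the theorem from Sj\"ostrand's boundedness theorem and from embeddings of modulation spaces of functions and of operators. They also establish the extensions considered below, using the Cordes--Kato method for Schatten classes. Another route estimates the off-diagonal decay of the matrix of an operator in a Gabor frame \cite{Gro06,CHP}. For the boundedness statement alone, there is Hwang's proof by integration by parts and Plancherel's theorem \cite{Hwang}.

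Our proof needs no trace class criterion for symbols, no modulation spaces and no off-diagonal estimates. Two windows $u,v\in\cH$ define a map $T$ from functions to operators (localization) and a map $B$ from operators to functions (the Berezin transform). Both are bounded and commute with translations, so both preserve smoothness. They differ from the Weyl quantization and its inverse only by the Fourier multipliers $m$ and $\overline m$, where $m(z)=\langle v,W_zu\rangle$. It is therefore enough to find windows for which one can divide by $m$. Schwartz windows cannot serve, since $m$ then decays rapidly. We take a discontinuous $u$ and a slowly decaying $v$.

Much of this scheme is due to others. The maps $T$ and $B$ are convolutions with a rank-one operator in Werner's quantum harmonic analysis \cite{Werner}, and the multiplier identities are instances of his convolution theorems. Averaging the translates of a fixed operator is also the basis of the Cordes--Kato method, whose two-sided form in \cite[Section~5]{FvL} is the argument closest to ours. It is known that $B$ is injective and $T$ has weakly dense range when $m$ has no zeros \cite{Werner,BG}, and division by $m$ is used in \cite{GP} to recover band-limited symbols. One-sided exponentials, or their Fourier transforms, appear in the proofs of Cordes and Hwang. Gr\"ochenig, Jaming and Malinnikova \cite{GJM} point out that two one-sided exponentials give a zero-free $m$, but that $m$ decays exponentially in $x$. What we add is a pair with a \emph{polynomial} lower bound (Lemma~\ref{lem:windows}), and the observation that this bound yields the whole theorem.

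Section~\ref{sec:weyl} contains the complete proof for the Weyl quantization. The remaining sections recover the versions of the theorem given in \cite{FvL}: $\tau$-quantization in Section~\ref{sec:tau}, abelian Lie groups in Section~\ref{sec:groups}, Schatten classes in Section~\ref{sec:schatten} and analytic operators in Section~\ref{sec:analytic}.

\section{Proof of Cordes' theorem in Weyl quantization}\label{sec:weyl}

We give $\Xi$ the measure $dz=(2\pi)^{-d}\,dx\,d\xi$. Inner products are linear in the first entry, and the same brackets denote the pairing of tempered distributions with Schwartz functions. With $\chi_w(z)=e^{i(x\cdot\eta-y\cdot\xi)}$ we have
\begin{equation}\label{eq:ccr}
W_wW_z=\chi_w(z)\,W_zW_w .
\end{equation}
The symplectic Fourier transform $\widehat f(w)=\int f(z)\overline{\chi_w(z)}\,dz$ is unitary and is its own inverse.

The short-time Fourier transform $V_\varphi\psi(z)=\langle\psi,W_z\varphi\rangle$ equals $e^{ix\cdot\xi/2}$ times the Fourier transform in $t$ of $\psi(t)\overline{\varphi(t-x)}$. Hence the functions $V_\varphi\psi$ with $\varphi,\psi\in\cS(\RR^d)$ span a dense subspace of $\cS(\Xi)$, and Plancherel's theorem gives Moyal's identity
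\begin{equation}\label{eq:moyal}
\langle V_u\varphi,V_v\psi\rangle=\langle\varphi,\psi\rangle\langle v,u\rangle,\qquad u,v,\varphi,\psi\in\cH .
\end{equation}
The Weyl quantization of $f\in\cS'(\Xi)$ is $\op^w(f)=\int\widehat f(w)W_w\,dw$, in the sense that
\begin{equation}\label{eq:op}
\langle\op^w(f)\varphi,\psi\rangle=\langle\widehat f,V_\varphi\psi\rangle,\qquad\varphi,\psi\in\cS(\RR^d).
\end{equation}
By the density just noted, $\op^w$ is injective.

Let $\OM$ be the algebra of smooth functions on $\Xi$ each of whose derivatives is polynomially bounded. For $q\in\OM$, let $q(D)$ be the operator on $\cS'(\Xi)$ that multiplies $\widehat f$ by $q$. We begin with a classical fact.

\begin{lemma}\label{lem:mult}
If $q\in\OM$, then $q(D)$ maps $C_b^\infty(\Xi)$ continuously into itself. In fact, $q(D)f=k*(1-\Delta)^Nf$ for some $k\in L^1(\Xi)$ and $N\in\mathbb N$ that depend only on $q$.
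\end{lemma}

\begin{proof}
For large $N$, the function $r(w)=(1+|w|^2)^{-N}q(w)$ and its derivatives up to order $2d+2$ are integrable. So $k=\widehat r$ satisfies $|k(z)|\le C(1+|z|^2)^{-d-1}$ and is integrable. The formula follows from $q=(1+|w|^2)^N\,\widehat k$.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{lem:windows}
There are $u,v\in\cH$ such that $m=V_uv$ has no zeros and $m,1/m\in\OM$.
\end{lemma}

\begin{proof}
By taking tensor products we may assume $d=1$. Let
\[
u(t)=e^{-3t}\,\mathbf 1_{t>0},\qquad v(t)=\frac1{1+t^2}.
\]
Then $m=e^{-ix\xi/2}I$, where
\[
I(x,\xi)=\int_0^\infty e^{-(3+i\xi)t}\,v(x+t)\,dt
\]
is bounded together with all its derivatives. Since $|v'|\le v$, we have $|v'(x+t)|\le e^tv(x)$ for $t\ge0$. Integration by parts gives
\[
\bigl|(3+i\xi)I(x,\xi)-v(x)\bigr|=\Bigl|\int_0^\infty e^{-(3+i\xi)t}\,v'(x+t)\,dt\Bigr|\le\frac{v(x)}2 .
\]
Thus $|I(x,\xi)|^{-1}\le2\,|3+i\xi|\,(1+x^2)$, and $1/I\in\OM$ by the quotient rule. Finally, $e^{\pm ix\xi/2}\in\OM$.
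\end{proof}

Fix such $u$ and $v$. For $f\in L^\infty(\Xi)$ and $A\in\cL(\cH)$, define an operator $T(f)$ and a continuous function $B(A)$ by
\[
\langle T(f)\varphi,\psi\rangle=\langle f\,V_u\varphi,V_v\psi\rangle,\qquad B(A)(z)=\langle AW_zu,W_zv\rangle .
\]
By \eqref{eq:moyal} and the Cauchy--Schwarz inequality, the maps $T\colon L^\infty(\Xi)\to\cL(\cH)$ and $B\colon\cL(\cH)\to L^\infty(\Xi)$ have norm at most $\|u\|\|v\|$. They commute with the translations, because $W_wW_z$ is a unimodular multiple of $W_{w+z}$. Consequently they restrict to continuous maps
\begin{equation}\label{eq:smooth}
C_b^\infty(\Xi)\xrightarrow{\ T\ }C^\infty(\cH)\xrightarrow{\ B\ }C_b^\infty(\Xi).
\end{equation}
It remains to compare these maps with the Weyl quantization.

\begin{lemma}\label{lem:symbols}
For all $f\in L^\infty(\Xi)$ and $A\in\cL(\cH)$,
\begin{enumerate}[(1)]
\item $T(f)=\op^w\bigl(m(D)f\bigr)$,
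\item $A=\op^w\bigl((1/\overline m)(D)B(A)\bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varphi,\psi\in\cS(\RR^d)$.

(1) We have $\langle T(f)\varphi,\psi\rangle=\langle f,F\rangle$, where $F=\overline{V_u\varphi}\,V_v\psi\in L^1(\Xi)$. Relation \eqref{eq:ccr} gives $\chi_wV_u\varphi=V_{W_wu}(W_w\varphi)$, so by \eqref{eq:moyal}
\[
\widehat F(w)=\langle V_v\psi,\chi_wV_u\varphi\rangle=\overline{m(w)}\,V_\varphi\psi(w).
\]
Hence $F\in\cS(\Xi)$ and $\langle f,F\rangle=\langle m\widehat f,V_\varphi\psi\rangle$. By \eqref{eq:op}, this is the claim.

(2) Define $h\in\cS(\Xi)$ by $\widehat h=V_\varphi\psi/m$. By \eqref{eq:op}, we have to show that
\begin{equation}\label{eq:reproduce}
\langle A\varphi,\psi\rangle=\langle B(A),h\rangle .
\end{equation}
This holds for $A=W_w$, since $B(W_w)=\overline{m(w)}\chi_w$ by \eqref{eq:ccr}. For general $A$, the difference of the two sides is $\tr(AS)$, where
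\begin{equation}\label{eq:S}
S=\varphi\otimes\psi-\int\overline{h(z)}\;W_zu\otimes W_zv\,dz .
\end{equation}
Here $\varphi\otimes\psi=\langle\,\cdot\,,\psi\rangle\varphi$, and the integral converges absolutely in trace norm. Let $S=\sum_js_j\,\varphi_j\otimes\psi_j$ be a singular value decomposition. The vanishing of $\tr(W_wS)$ for all $w$ means that $\sum_js_jV_{\varphi_j}\psi_j=0$. The functions $V_{\varphi_j}\psi_j$ are orthonormal by \eqref{eq:moyal}, so $S=0$.
\end{proof}

\begin{theorem}\label{thm:weyl}
We have $C^\infty(\cH)=\op^w(C_b^\infty(\Xi))$, and $\op^w\colon C_b^\infty(\Xi)\to C^\infty(\cH)$ is a topological isomorphism.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:mult} and~\ref{lem:windows}, $(1/m)(D)$ and $(1/\overline m)(D)$ act continuously on $C_b^\infty(\Xi)$. Now use \eqref{eq:smooth} and Lemma~\ref{lem:symbols}. If $f\in C_b^\infty(\Xi)$, then $\op^w(f)=T((1/m)(D)f)$ lies in $C^\infty(\cH)$. If $A\in C^\infty(\cH)$, then $A$ has the Weyl symbol $(1/\overline m)(D)B(A)$, which lies in $C_b^\infty(\Xi)$. Both maps are compositions of continuous maps.
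\end{proof}

Since $m(D)$ and $\overline m(D)$ are automorphisms of $C_b^\infty(\Xi)$, Lemma~\ref{lem:symbols} gives two further descriptions of $C^\infty(\cH)$.

\begin{corollary}
For $A\in\cL(\cH)$, the following are equivalent:
\begin{enumerate}[(1)]
\item $A$ is Heisenberg-smooth.
\item $A=T(f)$ for some $f\in C_b^\infty(\Xi)$, which is then unique.
\item The single function $z\mapsto\langle AW_zu,W_zv\rangle$ belongs to $C_b^\infty(\Xi)$.
\end{enumerate}
\end{corollary}

The choice of windows matters here: with Schwartz windows, (3) would hold for every bounded operator.

\section{Changing to $\tau$-quantization}\label{sec:tau}

For $\tau\in\RR$, the quantization
\[
\op^\tau(f)\varphi(t)=(2\pi)^{-d}\iint f\bigl(t-\tau(t-s),\xi\bigr)\,e^{i\xi\cdot(t-s)}\varphi(s)\,ds\,d\xi
\]
sends $\chi_w$ to $\theta_\tau(w)W_w$, where $\theta_\tau(w)=e^{i(1/2-\tau)y\cdot\eta}$. In other words, $\op^\tau=\op^w\circ\,\theta_\tau(D)$. Both $\theta_\tau$ and $1/\theta_\tau$ lie in $\OM$, so $\theta_\tau(D)$ is an automorphism of $C_b^\infty(\Xi)$ by Lemma~\ref{lem:mult}. This proves the following statement, whose case $\tau=0$ is Cordes' original formulation.

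\begin{corollary}
For every $\tau\in\RR$, the map $\op^\tau$ is a topological isomorphism of $C_b^\infty(\Xi)$ onto $C^\infty(\cH)$.
\end{corollary}

\section{Cordes' theorem on abelian Lie groups}\label{sec:groups}

From now on, let $G=\RR^{d_1}\times\TT^{d_2}\times\ZZ^{d_3}$, where $\TT=\RR/2\pi\ZZ$ has total mass one, and put $d=d_1+d_2+d_3$. Let $\cH=L^2(G)$, and give $\Xi=G\times\widehat G$ the product of the Haar measure and its dual measure. Derivatives are taken in the real and toral coordinates, and $|z|$ is the Euclidean length of the real and integer coordinates of $z$. We set
\[
W_z\varphi(t)=\xi(t)\varphi(t-x),\qquad\chi_w(z)=\eta(x)\overline{\xi(y)} .
\]
With these conventions, $\cS$, $\OM$, $C_b^\infty(\Xi)$ and $C^\infty(\cH)$ are defined as before, and \eqref{eq:ccr} and \eqref{eq:moyal} hold for the same reasons. Formula \eqref{eq:op} now defines the Kohn--Nirenberg quantization $\op^0$.

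For a continuous homomorphism $\Phi\colon G\to G$, the quantization
\[
\op^\Phi(f)\varphi(t)=\iint f\bigl(t-\Phi(t-s),\xi\bigr)\,\xi(t-s)\,\varphi(s)\,ds\,d\xi
\]
sends $\chi_w$ to $\theta_\Phi(w)W_w$, where $\theta_\Phi(w)=\overline{\eta(\Phi y)}$. Thus $\op^\Phi=\op^0\circ\,\theta_\Phi(D)$.

\begin{theorem}\label{thm:groups}
For every such $G$ and $\Phi$, the map $\op^\Phi$ is a topological isomorphism of $C_b^\infty(\Xi)$ onto $C^\infty(\cH)$.
\end{theorem}

\begin{proof}
The proof of Lemma~\ref{lem:mult} applies unchanged, because $-\Delta\chi_w=|w|^2\chi_w$ and $(1+|z|^2)^{-d-1}$ is integrable on $\Xi$. For Lemma~\ref{lem:windows} we again work factor by factor. On $\RR$ we keep the same windows, and now $m=e^{-ix\xi}I$. On the other factors we take
\begin{align*}
\ZZ:&\quad u=\delta_0,& v(t)&=\frac1{1+t^2},& m(x,\xi)&=\frac{e^{-ix\xi}}{1+x^2},\\
\TT:&\quad u=1,& v(t)&=\sum_{n\in\ZZ}\frac{e^{int}}{1+n^2},& m(x,\xi)&=\frac1{1+\xi^2}.
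\end{align*}
In each case $m,1/m\in\OM$. The rest of Section~\ref{sec:weyl} applies word for word and proves the case $\Phi=0$.

For general $\Phi$ it suffices to show that $\theta_\Phi$, and hence $1/\theta_\Phi=\overline{\theta_\Phi}$, lies in $\OM$. The map $\Phi$ lifts to an endomorphism of the covering group $\RR^{d_1+d_2}\times\ZZ^{d_3}$, since the first factor is simply connected and the second is free abelian. The lift is the restriction of a linear map $L$ of $\RR^d$. So $\theta_\Phi(w)=e^{-i\eta\cdot Ly}$, where the toral coordinates may be taken in a bounded interval. All derivatives of this function are polynomially bounded.
\end{proof}

We record the formulas behind the theorem. Apply Lemma~\ref{lem:mult} to $q=\theta_\Phi/m$, and put $P=(1-\Delta)^N$ and $k^*(z)=\overline{k(-z)}$. If $A=\op^\Phi(f)$ with $f\in C_b^\infty(\Xi)$, then
\begin{equation}\label{eq:factor}
A=T(k*Pf),\qquad f=k^**PB(A).
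\end{equation}

The theorem also holds for operators on the modulation spaces $M^p=M^p(G)$. Fix $g\in C_c^\infty(G)$ with $\|g\|_2=1$. Then $M^p$ consists of the $\varphi\in\cS'(G)$ for which $\|\varphi\|_{M^p}=\|V_g\varphi\|_{L^p}$ is finite, and other choices of $g$ give equivalent norms. We use the following basic properties for $1\le p<\infty$; see \cite{Fei83} and, for $G=\RR^d$, \cite[Chapters~11 and~12]{Gro01}.
\begin{enumerate}[(a)]
\item The inclusions $\cS(G)\subset M^1\subset M^p$ are continuous and dense, and $M^2=\cH$. The $W_z$ act isometrically and strongly continuously on the Banach space $M^p$.
\item For $p>1$, the pairing $\langle\varphi,\psi\rangle=\int V_g\varphi\,\overline{V_g\psi}$ identifies $M^p$ with the antidual of $M^{p'}$, where $1/p+1/p'=1$.
\item $\|V_u\varphi\|_{L^p}\le C\|u\|_{M^1}\|\varphi\|_{M^p}$ for $u\in M^1$ and $\varphi\in M^p$.
\end{enumerate}
Define $C^\infty(M^p)$ in the same way as $C^\infty(\cH)$, with $\cL(M^p)$ in place of $\cL(\cH)$.

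\begin{theorem}
For $1<p<\infty$ we have $C^\infty(M^p)=\op^\Phi(C_b^\infty(\Xi))$.
\end{theorem}

\begin{proof}
We need windows in $M^1$. On each real factor, replace $u$ by $te^{-4t}\mathbf 1_{t>0}$, so that $I=\int_0^\infty te^{-(4+i\xi)t}v(x+t)\,dt$. Since $|v'|\le v$ and $|v''|\le2v$, two integrations by parts give
\[
\bigl|(4+i\xi)^2I(x,\xi)-v(x)\bigr|\le v(x)\int_0^\infty(2+2t)e^{-3t}\,dt=\tfrac89\,v(x).
\]
So Lemma~\ref{lem:windows} holds for the new pair. For $\varphi\in\{u,v\}$ on a real factor,
\[
\int|V_g\varphi(x,\xi)|\,d\xi\le C\,\|\varphi\,\overline{g(\cdot-x)}\|_{H^1}\le\frac{C'}{1+x^2},
\]
whence $u,v\in M^1$. On $\ZZ$ and $\TT$ take $g=u$. Then $V_gu$ has compact support and $V_gv=m$ is integrable. The tensor products therefore lie in $M^1(G)$.

By (a)--(c) and H\"older's inequality, $T\colon L^\infty(\Xi)\to\cL(M^p)$ and $B\colon\cL(M^p)\to L^\infty(\Xi)$ are bounded, so \eqref{eq:smooth} holds with $M^p$ in place of $\cH$. Lemma~\ref{lem:symbols}(1) concerns only Schwartz vectors and needs no change. To extend (2) to $A\in\cL(M^p)$, apply the operator $S=0$ from \eqref{eq:S} to $W_wg$:
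\[
\langle W_wg,\psi\rangle\,\varphi=\int\overline{h(z)}\,\langle W_wg,W_zv\rangle\,W_zu\,dz .
\]
This integral converges in $M^1$. Apply $A$, pair with $W_wg$ and integrate over $w$. H\"older's inequality justifies the exchange of integrals, and by (b) the result is \eqref{eq:reproduce}. We conclude as in Theorems~\ref{thm:weyl} and~\ref{thm:groups}.
\end{proof}

\section{The Schatten-class version}\label{sec:schatten}

Let $\cT^p$ be the Schatten class on $\cH$, with $\cT^\infty=\cL(\cH)$. Write $W^{\infty,p}(\cH)$ and $W^{\infty,p}(\Xi)$ for the spaces of those $a$ in $\cT^p$ and $L^p(\Xi)$, respectively, whose orbit $z\mapsto\alpha_z(a)$ is smooth in norm. The second space consists of the functions with all derivatives in $L^p$, and it is contained in $C_b^\infty(\Xi)$ by Sobolev's embedding theorem.

\begin{lemma}\label{lem:schatten}
For $1\le p\le\infty$, the maps $T\colon L^p(\Xi)\to\cT^p$ and $B\colon\cT^p\to L^p(\Xi)$ are bounded.
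\end{lemma}

\begin{proof}
We recall the standard argument \cite{Werner,BG}. The case $p=\infty$ was treated above, so by complex interpolation it suffices to consider $p=1$. For $f\in L^1(\Xi)$, the integral $T(f)=\int f(z)\,W_zv\otimes W_zu\,dz$ has trace norm at most $\|f\|_1\|u\|\|v\|$. By \eqref{eq:moyal}, the function $B(\varphi\otimes\psi)=V_v\varphi\,\overline{V_u\psi}$ has $L^1$ norm at most $\|u\|\|v\|\|\varphi\|\|\psi\|$. Summing over a singular value decomposition gives the bound for $B$.
\end{proof}

\begin{theorem}
For $1\le p<\infty$ we have $W^{\infty,p}(\cH)=\op^\Phi(W^{\infty,p}(\Xi))$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:groups}, the formulas \eqref{eq:factor} apply to every operator in either space. The operator $P$ and the convolutions with $k$ and $k^*$ preserve $W^{\infty,p}(\Xi)$. By Lemma~\ref{lem:schatten}, $T$ maps $W^{\infty,p}(\Xi)$ into $W^{\infty,p}(\cH)$, and $B$ maps $W^{\infty,p}(\cH)$ into $W^{\infty,p}(\Xi)$.
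\end{proof}

The formulas \eqref{eq:factor} also bound $\|A\|_{\cT^p}$ by the $L^p$ norms of the derivatives of $f$ up to order $2N$, and conversely. We have not tried to minimize $N$, and the Cordes--Kato method gives such estimates with fewer derivatives.

\section{The analytic version}\label{sec:analytic}

Call an element $a$ of $L^p(\Xi)$ or $\cT^p$ \emph{analytic} in that space if its orbit $z\mapsto\alpha_z(a)$ is real analytic in norm. For $G=\RR^d$ and $p=\infty$, these are the uniformly analytic functions and the Heisenberg-analytic operators of \cite{FvL}.

\begin{theorem}
Let $1\le p\le\infty$ and $A=\op^\Phi(f)$. Then $A$ is analytic in $\cT^p$ if and only if $f$ is analytic in $L^p(\Xi)$.
\end{theorem}

\begin{proof}
Analytic elements are smooth, so \eqref{eq:factor} holds under either hypothesis. A bounded linear map that commutes with translations preserves analytic elements. This applies to $T$, to $B$, and to the convolutions with $k$ and $k^*$. The operator $P$ preserves them too, because the orbit of $Pa$ is a linear combination of derivatives of the orbit of $a$. The two formulas in \eqref{eq:factor} now give the two implications.
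\end{proof}

\end{document}
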